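\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\TS}{\textsc{TrajectorySteer}}
\newcommand{\EL}{\textsc{EpochLearn}}

\title{Steering No-Regret Learners at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator uses nonnegative payments to steer $n$ no-regret learners toward an
equilibrium of an extensive-form game that is played $T$ times. Suppose that regret
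is $O(\sqrt T)$ and the mediator sees only the trajectory of play. The best known
guarantees then have average payments of order $T^{-1/8}$ and need a per-round budget
that grows with $T$. We determine both the optimal rate and the exact per-round budget.
With a per-round budget of $n$, average payments and distance to the target outcome are
$O(T^{-1/4})$ in every game, with constants independent of the size of the tree. With
any smaller per-round budget, steering can be impossible. The rate cannot be improved,
even in normal-form games: a total payment of $\Omega(T^{3/4})$ can be necessary just to
obtain the target outcome most of the time. We attain the same rate, up to logarithmic
factors, when the mediator must find an optimal equilibrium online from trajectories,
even if it does not know which deviations the players have available. If the players
have no regret within each context announced by the mediator, the rate $O(T^{-1/4})$
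and the budget $n$ are achievable without knowing their utilities.
\end{abstract}

\section{Introduction}

Learning agents left to themselves may settle on a poor equilibrium.
\citet{Zhang24} asked whether a mediator can move them to a better one at vanishing
average cost, assuming only that they have no regret. They called this the
\emph{steering problem}. When the mediator sees the players' entire strategies, they
solved it at rate $T^{-1/4}$ with bounded payments.

The more realistic case is \emph{trajectory feedback}, in which payments may depend
only on the terminal node that is reached. Here the target cannot always be made
dominant, and the known guarantees are weaker. The mediator of \citet{Zhang24} pays
$T^{-1/8}$ on average and must offer single payments as large as $T^{1/8}$. The recent
online algorithm of \citet{Yorulmaz26} also pays $\tilde O(T^{-1/8})$ on average. We
know of no earlier lower bound on the rate.

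We show that trajectory feedback costs nothing in the exponent of $T$. Its price is a
per-round budget equal to the number of players.

\subsection{Summary of Results}

Utilities lie in $[0,1]$, there are $n\ge2$ players, and $P$ is the largest payment
that may be offered to one player in one round. In this summary regret is of order
$\sqrt T$, and a \emph{rate} bounds both the average payment and the distance to the
target. Our main result is the following.

\begin{theorem}[Informal version of Theorems~\ref{th:threshold} and~\ref{th:main}]
Under trajectory feedback, steering is possible in all $n$-player extensive-form games
if and only if $P\ge n$. With $P=n$, the rate is $O(n^{3/2}T^{-1/4})$.
\end{theorem}

The payment rule is that of \citet{Zhang24}, with different parameters. What is new is
the analysis. We do not try to give each player separately an incentive to obey.
Instead we bound the \emph{sum} of the players' incentives, by running all the relevant
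counterfactual plays on the same random choices. Whenever two deviations interfere, some
player would collect $P$ by obeying, and this one payment covers the error terms of all
$n$ players.

\begin{theorem}[Informal version of Theorem~\ref{th:rate}]
There is a normal-form game in which every mediator that obtains the target outcome in
three quarters of the rounds can be forced to pay $\Omega(T^{3/4})$ in total.
\end{theorem}

Next we consider \emph{online} steering, in which the mediator gives advice and must
find the best equilibrium while the game is being played.

\begin{theorem}[Informal version of Theorems~\ref{th:online} and~\ref{th:hidden}]
Online steering is possible at rate $\tilde O(T^{-1/4})$, with $P=3$ under full feedback
and with $P=n$ under trajectory feedback. The rate is unchanged if the players'
deviation sets are hidden from the mediator; under trajectory feedback we then use a
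budget $P$ that is polynomial in the game size and in $\log T$.
\end{theorem}

This answers the question of \citet{Zhang24} about online trajectory-feedback steering
under their own behavioral assumption. \citet{Yorulmaz26} answered it under a stronger
assumption, namely no regret within each \emph{context} announced by the mediator, which
also let them handle unknown utilities. We obtain the optimal rate under that assumption
too.

\begin{theorem}[Informal version of Theorem~\ref{th:unknown}]
With contexts, a mediator that sees only trajectories and does not know the players'
utilities can steer them to an optimal equilibrium at rate $O(T^{-1/4})$ with $P=n$.
\end{theorem}

\begin{table}[t]
\centering\small
\caption{Rates and per-round budgets for regret $\sqrt T$, omitting game-dependent
constants and logarithms in the rates. Earlier results are from \citet{Zhang24}, except
in the last row, which is from \citet{Yorulmaz26}. The exponent $1/4$ is optimal in every
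row.}
\label{tab:summary}
\begin{tabular}{lcc}
\toprule
Setting & Earlier & This paper\\
\midrule
Fixed target, trajectory feedback & $T^{-1/8}$, $P=T^{1/8}$ & $T^{-1/4}$, $P=n$\\
Online, full feedback & $T^{-1/6}$, $P=3$ & $T^{-1/4}$, $P=3$\\
Online, trajectory feedback, no contexts & open & $T^{-1/4}$, $P=n$\\
\quad with hidden deviation sets & open & $T^{-1/4}$, $P=O(\log^2T)$\\
Unknown utilities, trajectory feedback, contexts & $T^{-1/8}$, $P$ unbounded & $T^{-1/4}$, $P=n$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:summary} compares these results with earlier ones.

\subsection{Related Work}

\paragraph{Steering.}
The model, both payment rules that we use, and the game in Theorem~\ref{th:threshold}
come from \citet{Zhang24}, who build on $k$-implementation \citep{Monderer04}. Write
$\eps$ for the average regret and $Z$ for the set of terminal nodes. Their
trajectory-feedback theorem gives payments $8|Z|^{1/2}\eps^{1/4}$ and directness gap
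$2\eps^{1/2}$ with $P=2|Z|^{1/2}\eps^{-1/4}$. Their impossibility results cover
$P\le n/4$ and total budgets independent of $T$. Their online bound contains a
game-dependent Lagrange multiplier, which ours do not. Singling out the first player to
deviate, as our analysis does, is a familiar device in implementation theory
\citep{Abreu92}. A loss of order $\sqrt\eps$ also arises in single-agent
principal--agent problems \citep{Lin25}.

\paragraph{Unknown utilities.}
\citet{Zhang25} learn a normal-form game by running a regret minimizer over payments,
and then steer at rate $T^{-1/4}$. Section~\ref{sec:unknown} adapts their learning idea
to extensive form. \citet{Yorulmaz26} steer to optimal extensive-form correlated
equilibria, with directness and optimality gaps $\tilde O(T^{-1/4})$ and payments
$\tilde O(T^{-1/8})$. Their steering analysis assumes $\alpha P\ge8n$, where $\alpha$ is
the bonus for obedience, so $P$ diverges as the bonus vanishes.

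\paragraph{Constrained and robust online learning.}
Our online algorithm uses a virtual queue \citep{Yu17}. It avoids Lagrange multipliers
by increasing the relative weight of the constraints exponentially, an idea that we take
from \citet{Sinha24}; see also \citet{Yu26}. To handle biased estimates we use
log-barrier mirror descent with a negative regret term, following \citet{Lee20} and
\citet{Jin23}. We prove the versions that we need.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a finite extensive-form game with perfect recall, $n\ge2$ players,
terminal nodes $Z$, and utilities $u_i:Z\to[0,1]$. Let $\Sigma_i$ be the set of all
sequences of player $i$, including the empty one, and let $X_i\subseteq[0,1]^{\Sigma_i}$
be its sequence-form polytope. For a node $h$, we write $x_i[h]$ for the probability
that $x_i$ takes all of $i$'s actions on the path to $h$, and $c(h)$ for the
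corresponding probability for chance. A profile $x$ induces the distribution
$\pi(x)[z]=c(z)\prod_i x_i[z]$. Functions on $Z$ are extended to profiles by taking
expectations under $\pi(x)$.

Fix a pure profile $d$, the \emph{direct} profile. Player $i$ \emph{deviates on} $z$ if
$d_i[z]=0$, and $z$ is \emph{direct} if nobody deviates on it. Define
\[
\Dev(x)=\Pr_{z\sim\pi(x)}[z\text{ is not direct}],\qquad
G(x)=\sum_{i=1}^n\bigl[u_i(x_i,d_{-i})-u_i(d)\bigr].
\]
If $d$ is a Nash equilibrium, then $G\le0$. We have $\pi(x)[z]\le\pi(d)[z]$ for direct
$z$ and $\pi(d)[z]=0$ for all other $z$. Hence $\|\pi(x)-\pi(d)\|_1=2\Dev(x)$, and the
same identity holds for averages over rounds.

We use the maximal Azuma--Hoeffding inequality. If each martingale difference $\xi^t$
lies, conditionally on the past, in an interval of length $r$, then
$\Pr[\max_{s\le T}\sum_{t\le s}\xi^t\ge a]\le\exp(-2a^2/(r^2T))$.

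\section{The Steering Problem}

\begin{definition}[\citealp{Zhang24}]
Let $d$ be a pure Nash equilibrium. In each round $t=1,\dots,T$, the mediator chooses
payment functions $p_i^t$ with values in $[0,P]$, and then the players choose a profile
$x^t$. Under \emph{full feedback}, the mediator observes $x^t$, and $p_i^t$ may be any
function of the profile that is linear in $x_i$ and continuous in $x_{-i}$. Under
\emph{trajectory feedback}, the mediator observes only $z^t\sim\pi(x^t)$, and $p_i^t$
must be the expectation of some $q_i^t:Z\to[0,P]$. With $v_i^t=u_i+p_i^t$, the players
may behave in any way that satisfies
\begin{equation}\label{eq:regret}
\sum_{t=1}^T\bigl[v_i^t(y_i,x_{-i}^t)-v_i^t(x^t)\bigr]\le(P+1)R(T)
\qquad\text{for all $i$ and all $y_i\in X_i$,}
\end{equation}
where $R$ is known to the mediator. Steering succeeds if the \emph{average payment}
$\max_i\frac1T\sum_tp_i^t(x^t)$ and the \emph{directness gap}
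$\|\frac1T\sum_t\pi(x^t)-\pi(d)\|_1=\frac2T\sum_t\Dev(x^t)$ both tend to
zero.\footnote{\citet{Zhang24} display the gap without the factors $c(z)$, but their
trajectory-feedback analysis bounds the probability of deviating, as ours does. When
$c>0$, the two versions differ by a factor of at most $1/\min_zc(z)$.}
\end{definition}

We assume that $R(t)$ is nondecreasing and $R(t)/t$ is nonincreasing, and we write
$\eps=R(T)/T$. Outside Section~\ref{sec:unknown}, our upper bounds use \eqref{eq:regret}
only for $y_i=d_i$. The players in our lower bounds satisfy \eqref{eq:regret} for all
$y_i$ and at every intermediate horizon.

We first show how much the mediator may have to spend. The bound holds for adaptive
mediators with full feedback.

\begin{theorem}\label{th:rate}
For every $n\ge2$ there is an $n$-player normal-form game, with a welfare-maximizing pure
Nash equilibrium $d$, for which the following holds. Let $R(T)\ge4$. If a mediator
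guarantees average payment at most $\Pi\in(0,1/5]$ and directness gap at most
$\Delta\le1/2$, then
\[
\Pi\ge\sqrt{\frac{(n-1)(P+1)\eps}{20}}\qquad\text{and}\qquad
\Pi\,\Delta\ge\frac{n(P+1)\eps}{10}.
\]
\end{theorem}

\begin{proof}
Each player chooses $\mathsf A$ or $\mathsf B$. It receives $0$ if it plays $\mathsf A$
while someone else plays $\mathsf B$, and $1$ otherwise. The target is all-$\mathsf A$.

Let $\theta=5\Pi\le1$, and let $s_i(x)$ be the probability that $i$ alone plays
$\mathsf B$. Call $i$ \emph{restless} in round $t$ if
\[
\theta\Bigl(1+\sum_{\tau<t}s_i(x^\tau)\Bigr)\le(P+1)R(t).
\]
Put $\theta_i^t=\theta$ if $i$ is restless and $\theta_i^t=0$ otherwise. The players
choose as $x^t$ a Nash equilibrium of the game with utilities $v_i^t+\theta_i^ts_i$. One
exists because these utilities are continuous, and linear in the player's own strategy.

In round $t$, no strategy improves $v_i^t$ by more than $\theta_i^ts_i(x^t)$. By the
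definition of restlessness, applied to the most recent restless round, \eqref{eq:regret}
holds at every horizon. Moreover, player $j$ does not prefer to switch to $\mathsf B$,
and payments are nonnegative. Therefore
\begin{equation}\label{eq:paylower}
p_j^t(x^t)\ge\Pr[\text{$j$ plays $\mathsf A$, someone else plays $\mathsf B$}]
+\theta_j^t\Pr[\text{all play $\mathsf A$}]
\ge\sum_{i\ne j}s_i(x^t)+\theta_j^t\bigl(1-\Dev(x^t)\bigr).
\end{equation}
Suppose that some $j$ is restless in every round $t>T/2$. Since
$\sum_t\Dev(x^t)\le T/4$, its total payment is at least $\theta T/4>\Pi T$, a
contradiction. So each player $i$ fails to be restless in some round $t>T/2$. As
$R(t)\ge R(T)/2\ge2$, this gives
\[
\sum_{t=1}^Ts_i(x^t)\ge\frac{(P+1)R(T)}{2\theta}-1\ge\frac{(P+1)R(T)}{20\,\Pi}.
\]
The first claim now follows from \eqref{eq:paylower}, and the second from
$\Dev\ge\sum_is_i$.
\end{proof}

For $R(T)=\sqrt T$, the total payment is thus $\Omega(T^{3/4})$. In particular, the
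exponents that \citet{Zhang24} obtain for a fixed target in normal form and under full
feedback are optimal.

\section{Steering with Trajectory Feedback}

We now show that the per-round budget needed under trajectory feedback is exactly $n$.

\subsection{Lower bound}

We use the stag hunt of \citet{Zhang24}, with the payoff for $\mathsf{Hare}$ adjusted so
that the argument covers all $P<n$.

\begin{theorem}\label{th:threshold}
Let $n\ge2$ and $0\le P<n$. There is an $n$-player game with $O(n^2)$ nodes in which
trajectory-feedback steering to a strict, welfare-maximizing Nash equilibrium is
impossible, even if $R\equiv0$.
\end{theorem}

\begin{proof}
Let $b=(1-P/n)/2>0$. Each player has one information set, with actions $\mathsf{Stag}$
and $\mathsf{Hare}$. Chance chooses uniformly among $n+1$ branches. In branch $i\le n$,
only player $i$ moves; it receives $1-b$ for $\mathsf{Hare}$, and all other payoffs are
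$0$. In the last branch, chance picks a uniformly random starting player, and the players
move in cyclic order. The first $\mathsf{Hare}$ ends the game with all payoffs $0$, and
if there is none, everyone receives $1$. The target is all-$\mathsf{Stag}$. It gives each
player $1/(n+1)$, while a unilateral deviation gives $(1-b)/(n+1)$. It maximizes welfare
because every other pure profile gives each player at most $(1-b)/(n+1)$.

In each round, the players play all-$\mathsf{Hare}$ if it is a Nash equilibrium of the
game with payments, and some other Nash equilibrium of that game if it is not. Their
regret is at most $0$. In the first case $\Dev(x^t)=1$.

In the second case, some player $i$ gains by switching to $\mathsf{Stag}$ from
all-$\mathsf{Hare}$. The switch changes the outcome only in branch $i$, and in the last
branch when $i$ starts. Let $r$ be the payment to $i$ for $\mathsf{Stag}$ in branch $i$.
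The gain is at most $(r-(1-b)+P/n)/(n+1)=(r-b)/(n+1)$, so $r>b$. In branch $i$, player
$i$ then either deviates or is paid more than $b$.

In both cases $\Dev(x^t)+\sum_ip_i^t(x^t)\ge b/(n+1)$, so the payments and the gap cannot
both vanish.
\end{proof}

\subsection{Upper bound}

\begin{definition}[\TS; \citealp{Zhang24}]
At a direct terminal node, pay $\alpha$ to every player. At any other terminal node, pay
$P$ to the players who did not deviate and $0$ to those who did.
\end{definition}

The rule does not depend on the utilities. Its expected payment to each player is at most
$\alpha+P\,\Dev(x)$.

\begin{theorem}\label{th:main}
Let $P\ge n\ge2$ and $0<\alpha\le1$. In every extensive-form game and for every pure Nash
equilibrium $d$, \TS{} has
\[
\text{directness gap}\le\frac{4n(P+1)\eps}{\alpha},\qquad
\text{average payment}\le\alpha+\frac{2nP(P+1)\eps}{\alpha}.
\]
In particular, take $P=n$ and $\alpha=n\sqrt{2(n+1)\eps}$, with $T$ large enough that
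$\alpha\le1$. Then the gap is at most $2\sqrt{2(n+1)\eps}$ and the average payment is at
most $2n\sqrt{2(n+1)\eps}$.
\end{theorem}

Whenever $\alpha^2\ge2nP(P+1)\eps$, the product of the two bounds is at most
$8n(P+1)\eps$. By Theorem~\ref{th:rate}, in this range and for $\alpha\le1/10$ the
trade-off between payments and gap is optimal up to an absolute constant, jointly in $n$,
$P$ and $\eps$.

The proof rests on a coupling. Given a profile $x$, independently draw a pure strategy
from each $x_i$ and an action at each chance node. Keeping the chance actions fixed,
define the following terminal nodes:
\begin{center}
\begin{tabular}{lll}
$z$ & everyone uses the drawn strategy & (law $\pi(x)$),\\
$z^\circ$ & everyone is direct & (law $\pi(d)$),\\
$z_i$ & $i$ uses the drawn strategy, the others are direct & (law $\pi(x_i,d_{-i})$),\\
$z_{-i}$ & $i$ is direct, the others use the drawn strategies & (law $\pi(d_i,x_{-i})$).
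\end{tabular}
\end{center}
Let $S$ be the set of players whose drawn strategy disagrees with $d$ somewhere on the
path to $z^\circ$, and let $F$ be the set of players who deviate on $z$. The paths to $z$
and $z^\circ$ agree until the first deviation. So either $S=F=\emptyset$, or the first
player $f$ to deviate on $z$ belongs to $S\cap F$. We record three facts.
\begin{enumerate}
\item[(F1)] If $i\notin S$, then $z_i=z^\circ$. If $i\notin F$, then $z_{-i}=z$.
\item[(F2)] If $S=\{f\}$, then $z_{-f}=z^\circ$. If $F=\{f\}$, then $z_f=z$.
\item[(F3)] If $i\in F\setminus\{f\}$, or if $i=f$ and $|S|\ge2$, then someone other than
$i$ deviates on $z_{-i}$.
\end{enumerate}
In (F1) and (F2), the strategies being exchanged agree along the path in question. For
(F3), if $i\ne f$, then the path to $z_{-i}$ still contains the first deviation of $f$.
If $i=f$ and $|S|\ge2$, another member of $S$ prevents the play from following the path to
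$z^\circ$, and $f$ is not the one who leaves it.

Say that there is a \emph{collision} if $|S|\ge2$ or $|F|\ge2$, and let $\kappa(x)$ be its
probability. Let $v_i$ be utility plus payment, and let
\[
\Inc(x)=\sum_{i=1}^n\bigl[v_i(d_i,x_{-i})-v_i(x)\bigr]
\]
be the total incentive to be direct. By \eqref{eq:regret},
\begin{equation}\label{eq:inc}
\sum_{t=1}^T\Inc(x^t)\le n(P+1)R(T).
\end{equation}

\begin{lemma}\label{lem:key}
Let $P\ge n\ge2$ and $0\le\gamma\le\alpha\le1$. For every pure profile $d$, whether or not
it is an equilibrium, and every $x$,
\begin{equation}\label{eq:key}
\Inc(x)+(1-\gamma)G(x)\ge(\alpha-\gamma)\bigl(\Dev(x)-\kappa(x)\bigr)
+\bigl(P-n+(n-1)\gamma\bigr)\kappa(x).
\end{equation}
In particular, taking $\gamma=\alpha/n$,
\begin{equation}\label{eq:key2}
\Inc(x)\ge\frac\alpha2\Dev(x)-\max\{G(x),0\}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:key} equals $\E\sum_i\Phi_i$, where
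\[
\Phi_i=\bigl[v_i(z_{-i})-v_i(z)\bigr]+(1-\gamma)\bigl[u_i(z_i)-u_i(z^\circ)\bigr].
\]
The first term is $0$ if $i\notin F$. It is at least $P-1$ under the conditions of (F3),
because $i$ is then paid $P$ at $z_{-i}$ and nothing at $z$. The second term is $0$ if
$i\notin S$, and it is always at least $-(1-\gamma)$. If $S=F=\emptyset$, every $\Phi_i$
is $0$. Otherwise, put $C=P-n+(n-1)\gamma$ and consider four cases.
\begin{enumerate}
\item $S=F=\{f\}$. By (F2), $\Phi_f=\alpha+\gamma[u_f(z^\circ)-u_f(z)]\ge\alpha-\gamma$.
All other $\Phi_i$ are $0$.
\item $S=\{f\}$ and $|F|\ge2$. By (F2),
$\Phi_f=\alpha+\gamma u_f(z^\circ)+(1-\gamma)u_f(z_f)-u_f(z)\ge\alpha-1$. Each other
member of $F$ has $\Phi_i\ge P-1$, and the remaining players have $\Phi_i=0$. The sum is
at least $P-2+\alpha=C+(n-2)(1-\gamma)+(\alpha-\gamma)\ge C$.
\item $|S|\ge2$ and $F=\{f\}$. By (F2) and (F3),
$\Phi_f=P+u_f(z_{-f})-\gamma u_f(z)-(1-\gamma)u_f(z^\circ)\ge P-1$. The sum is at least
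$P-1-(n-1)(1-\gamma)=C$.
\item $|S|\ge2$ and $|F|\ge2$. Now (F3) applies to every member of $F$. The sum is at
least $2(P-1)-n(1-\gamma)=C+(P-2)+\gamma\ge C$.
\end{enumerate}
The first case has probability $\Dev(x)-\kappa(x)$, and the other three together have
probability $\kappa(x)$. This proves \eqref{eq:key}. For $\gamma=\alpha/n$, both
coefficients on its right side are at least $\alpha(n-1)/n\ge\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $G\le0$, \eqref{eq:inc} and \eqref{eq:key2} give
$\frac1T\sum_t\Dev(x^t)\le2n(P+1)\eps/\alpha$. The gap is twice this average, and the
average payment is at most $\alpha$ plus $P$ times this average.
\end{proof}

\section{Other Equilibrium Notions and Online Steering}

\subsection{Mediator-Augmented Games}

A \emph{mediator-augmented game} has an additional player $0$, the mediator, with perfect
recall, sequence-form polytope $X_0$, and objective $u_0:Z\to[0,1]$. Typically its actions
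are recommendations, and $d_i$ is the strategy that follows them. Let $m\ge2$ bound
$|\Sigma_i|$ for $i=0,\dots,n$. Each of these polytopes contains a point whose entries are
all at least $1/m$: choose for each sequence a pure strategy that plays it, and average.

Fixing $\mu\in X_0$ turns the mediator into chance and gives an $n$-player game
$\Gamma^\mu$. We write $\Dev(\mu,x)$, $G(\mu,x)$, and so on, for the quantities in that
game. Player $i$ chooses from a compact \emph{deviation set} $Y_i\subseteq X_i$ containing
$d_i$, and has no regret against $Y_i$. Call $\mu$ an \emph{equilibrium} if
$u_i(\mu,y_i,d_{-i})\le u_i(\mu,d)$ for all $i$ and all $y_i\in Y_i$. We assume that one
exists. Let $\mu^*$ maximize $u_0(\mu,d)$ among equilibria, with value $u_0^*$.

This covers the polynomial-size construction of \citet{Zhang24} for Bayes-correlated
equilibria. It also covers extensive-form correlated equilibria, by letting the mediator
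choose a pure profile at the root, although $m$ is then exponential.
Theorem~\ref{th:main} applies to $\Gamma^\mu$ for any given equilibrium $\mu$, with no
loss in the bounds.

In \emph{online steering}, the mediator chooses $\mu^t$ along with the payments in each
round. The directness gap is $\frac2T\sum_t\Dev(\mu^t,x^t)$, and the \emph{optimality gap}
is $u_0^*-\frac1T\sum_tu_0(\mu^t,x^t)$. We will use the bound
$u_0(\mu,x)\ge u_0(\mu,d)-\Dev(\mu,x)$. A fixed target is the special case in which the
mediator has no moves, so Theorem~\ref{th:rate} still applies.

\subsection{Online Steering}

As in \citet{Zhang24}, the mediator knows the game and takes one step of a regret
minimizer $\mathcal R_0$ over $X_0$ in each round. By \eqref{eq:key2}, it should keep
$\sum_tG(\mu^t,x^t)$ small without giving up objective value. The next procedure does
this, given linear functions $g^t$ that stand in for $G(\cdot,x^t)$ and satisfy
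$|g^t(\mu^t)|\le1$. Let $T\ge3$ and $J=\lceil\log_2T\rceil$.

\begin{definition}[\EL]
The parameter is $\Lambda\ge\sqrt T$. At the start of each epoch $k=0,\dots,J-1$, restart
$\mathcal R_0$ and set $Q=0$. In each round of the epoch:
\begin{enumerate}
\item Play the strategy $\mu^t$ proposed by $\mathcal R_0$, and set $w^t=Q/(8\Lambda)$.
\item Give $\mathcal R_0$ the loss $\ell^t(\mu)=w^tg^t(\mu)-2^{-k}u_0(\mu,d)$.
\item Replace $Q$ by $\max\{0,Q+g^t(\mu^t)\}$. If $Q\ge8\Lambda$, the epoch is
\emph{complete}.
\end{enumerate}
The procedure halts if all $J$ epochs are completed.
\end{definition}

Note that $w^t\in[0,1]$. Call epoch $k$, with set of rounds $E$, \emph{good} if
\begin{equation}\label{eq:good}
\sum_{t\in E}\ell^t(\mu^t)\le\Lambda-2^{-k}|E|\,u_0^*.
\end{equation}

\begin{lemma}\label{lem:epoch}
The sum of $g^t(\mu^t)$ over all rounds played by \EL{} is at most $9J\Lambda$. If every
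epoch is good, then the procedure does not halt, and
$\sum_{t=1}^T[u_0^*-u_0(\mu^t,d)]\le2\Lambda$.
\end{lemma}

\begin{proof}
Let $Q_k$ be the last value of $Q$ in epoch $k$. The sum of $g^t(\mu^t)$ over the epoch is
at most $Q_k\le8\Lambda+1\le9\Lambda$, which proves the first claim.

Each round increases $Q^2$ by at most $2Qg^t(\mu^t)+1$. Since $T\le\Lambda^2$,
\[
\sum_{t\in E}w^tg^t(\mu^t)\ge\frac{Q_k^2}{16\Lambda}-\frac\Lambda{16}.
\]
Let $U_k=\sum_{t\in E}[u_0(\mu^t,d)-u_0^*]$. Combining the last display with
\eqref{eq:good} gives $U_k\ge-\frac{17}{16}2^k\Lambda$ for every epoch, and
$U_k\ge\frac{47}{16}2^k\Lambda$ for a complete one. As $U_k\le T$ and $2^{J-1}\ge T/2$,
epoch $J-1$ cannot be completed. If the last epoch is $k=0$, then $U_0\ge-2\Lambda$. If it
is $k\ge1$, then $U_{k-1}+U_k\ge0$, and all earlier terms are positive.
\end{proof}

Suppose that $\mathcal R_0$ has regret at most $R_0$ on every sequence of at most $T$
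linear losses with values in $[-2,1]$. For example, counterfactual regret minimization
\citep{Zinkevich07} has $R_0=\mathrm{poly}(m)\sqrt T$. Set
\[
\Lambda=\max\{R_0,\sqrt T\},\qquad \bar\eps=\frac{R(T)+J\Lambda}{T}.
\]

\begin{theorem}\label{th:online}
The average payment, directness gap and optimality gap can all be bounded by
\begin{enumerate}
\item[(a)] $2\sqrt{10n^3\bar\eps}$, under trajectory feedback with $P=n$, if the sets
$Y_i$ are known and $10n^3\bar\eps\le1$;
\item[(b)] $9\sqrt{nm\bar\eps}$, under full feedback with $P=3$, without knowing the sets
$Y_i$, if $9nm\bar\eps\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we run \EL{} with $g^t=G(\cdot,y^t)/n$ for some $y^t\in\prod_iY_i$. Then
$|g^t|\le1$ and $g^t(\mu^*)\le0$, so comparing $\mathcal R_0$ with $\mu^*$ shows that
every epoch is good. By Lemma~\ref{lem:epoch}, $\sum_tG(\mu^t,y^t)\le9nJ\Lambda$, and the
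optimality gap is at most $2\bar\eps$ plus the average of $\Dev(\mu^t,x^t)$.

(a) The mediator computes best responses $y_i^t\in Y_i$ to $(\mu^t,d_{-i})$, and pays
according to \TS{} with $\alpha=\sqrt{10n^3\bar\eps}$. We have
$\max\{G(\mu^t,x^t),0\}\le G(\mu^t,y^t)$. By \eqref{eq:inc} and \eqref{eq:key2},
\[
\frac\alpha2\sum_t\Dev(\mu^t,x^t)\le n(n+1)R(T)+9nJ\Lambda\le5n^2\bar\eps\,T.
\]
So the average of $\Dev$ is at most $\alpha/n$, and all three quantities are at most
$2\alpha$.

(b) Take $y^t=x^t$ and $\alpha=3\sqrt{n\bar\eps/m}\le1/m$. Use the full-feedback payments
of \citet{Zhang24} in $\Gamma^{\mu^t}$:
\[
p_i^t(x)=\alpha\ip{d_i,x_i}+\phi_i(x_i)-\min_{x_i'\in X_i}\phi_i(x_i'),\qquad
\phi_i(x_i')=u_i(\mu^t,x_i',d_{-i})-u_i(\mu^t,x_i',x_{-i}).
\]
They lie in $[0,3]$. Let $r^t=\sum_i\ip{d_i,d_i-x_i^t}$. Up to a term independent of
$x_i$, player $i$ receives $\alpha\ip{d_i,x_i}+u_i(\mu^t,x_i,d_{-i})$. Summing the regret
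bounds against $d_i$ gives
\[
\alpha\sum_tr^t\le4nR(T)+\sum_tG(\mu^t,x^t)\le9n\bar\eps\,T=\alpha^2mT.
\]
A pure sequence-form strategy $a_i\ne d_i$ has $\ip{d_i,d_i-a_i}\ge1$. So $r^t$ bounds the
probability that some drawn pure strategy differs from $d_i$. Hence $\Dev(\mu^t,x^t)\le
r^t$ and $|\phi_i|\le r^t$, and the payment is at most $\alpha m+2r^t$. All three
quantities are at most $3\alpha m$.
\end{proof}

\subsection{Hidden Deviation Sets with Trajectory Feedback}

In Theorem~\ref{th:online}(a), the mediator learns from simulated best responses. If the
sets $Y_i$ are hidden, it has to learn from the trajectories. These are censored: the
first deviation conceals what later players would have done on the direct path. We show
that the resulting bias is controlled by the collision probability, and that
Lemma~\ref{lem:key} makes the players pay for collisions in regret.

Suppose that $\mu^t$ has full support, and let $z=z^t$. If $z$ is direct, set $g^t=0$.
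Otherwise, let $f$ be the first deviator, let $h$ be the node where it first deviates, and
let $Z_h$ be the set of direct terminal nodes below $h$. Set
\begin{equation}\label{eq:estimator}
g^t(\mu)=\frac{\mu[z]}{\mu^t[z]}\,u_f(z)
-\sum_{z'\in Z_h}\frac{c(z')\,\mu[z']}{c(h)\,\mu^t[h]}\,u_f(z').
\end{equation}

\begin{theorem}\label{th:hidden}
Fix $\delta\in(0,1)$. Let $L=\ln(mT)$, $a=\sqrt{8T\ln(4/\delta)}$ and
$\eps'=(R(T)+a)/T$. Set
\[
P=600\,nmJL,\qquad\alpha=2P\sqrt{n\eps'},
\]
and let $T$ be large enough that $\alpha\le1$. Pay according to \TS, and run \EL{} with
the estimates \eqref{eq:estimator} and the regret minimizer of
Appendix~\ref{app:hidden}. This uses only trajectories and no knowledge of the sets $Y_i$.
With probability at least $1-\delta$, the average payment is at most $4P\sqrt{n\eps'}$,
and the directness and optimality gaps are at most $3\sqrt{n\eps'}$.
\end{theorem}

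The proof is in Appendix~\ref{app:hidden}.

\subsection{Unknown Utilities}\label{sec:unknown}

Finally, suppose that $Y_i=X_i$, and that the mediator knows the tree, the chance
probabilities and $u_0$, but not $u_1,\dots,u_n$. It observes only terminal nodes.
Following \citet{Zhang25} and \citet{Yorulmaz26}, we let it label rounds with
\emph{contexts}. We assume that \eqref{eq:regret} holds separately within each context,
with $R(N)$ in place of $R(T)$ for a context that lasts $N$ rounds. Let $c_{\min}$ be the
smallest positive value of $c(z)$.

\begin{theorem}\label{th:unknown}
Fix $\delta\in(0,1)$ and an integer $N\ge1$ with $nmN\le T$. Define
\[
\omega=\frac{2n(n+1)R(N)+\sqrt{2|Z|N}+\sqrt{2N\ln(nm/\delta)}}{N},\qquad
\zeta=\frac{2m^2\omega}{c_{\min}},
\]
and suppose that $\alpha:=2n\sqrt{(n+1)\eps}+8n\zeta\le1$. There is a trajectory-feedback
mediator with $P=n$ for which, with probability at least $1-\delta$, the average payment is
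at most $4n\sqrt{(n+1)\eps}+8n\zeta+2nmN/T$, and the directness and optimality gaps are at
most $4\sqrt{(n+1)\eps}+2nmN/T$.
\end{theorem}

For $R(t)=O(\sqrt t)$ and $N=\lceil T^{2/3}\rceil$, the terms involving $N$ and $\zeta$
are $O(T^{-1/3})$. So not knowing the utilities changes the leading term of
Theorem~\ref{th:main} only by an absolute constant. The proof is in
Appendix~\ref{app:unknown}.

\begin{remark}
Contexts do not permit a better exponent. Let $R(t)=\sqrt t$, and run the players from the
proof of Theorem~\ref{th:rate} separately in each context, with $\theta=T^{-1/4}/2$.
Consider a context of length $N$. If some $j$ is restless throughout its second half, then
\eqref{eq:paylower} shows that $p_j^t+\Dev$ sums to at least $\theta N/2$ over the context.
Otherwise $\Dev$ sums to at least $\sqrt{N/2}/\theta-1\ge\theta N/2$. Adding over contexts
gives $\sum_t[\Dev(x^t)+\sum_jp_j^t(x^t)]\ge T^{3/4}/4$.
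\end{remark}

\section{Conclusions and Future Research}

Against learners with regret $\sqrt T$, the optimal exponent for steering is $1/4$ under
both kinds of feedback, whether the target is given or found online. Under trajectory
feedback, the per-round budget needed for $n$ players is exactly $n$.

Some gaps remain. For $P=n$, the least achievable average payment lies between orders
$n\sqrt\eps$ and $n^{3/2}\sqrt\eps$, and we have not determined it. With hidden deviation
sets and trajectory feedback, our per-round budget grows as $\log^2T$, and we do not know
whether a budget independent of $T$ allows the same rate. We also do not know whether
Theorem~\ref{th:unknown} holds without contexts. Finally, our lower bounds concern
worst-case learners, and particular learning algorithms may be cheaper to steer.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{th:hidden}}\label{app:hidden}

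Write $R=R(T)$, and set $B=16n^2(R+a)$ and $\Lambda=8BmL$. We identify the linear
functions $g^t$ and $\ell^t$ with their coefficient vectors, indexed by $\Sigma_0$. If
\EL{} halts, the mediator keeps its last strategy and uses \TS{} with $\alpha=1$ in the
remaining rounds.

\paragraph{The estimates.}
Using the coupling in $\Gamma^\mu$, define
$\tilde G(\mu,x)=\E[u_f(z)-u_f(z^\circ)]$, where the quantity inside is $0$ if nobody
deviates.

\begin{lemma}\label{lem:est}
The following hold for every $\mu\in X_0$.
\begin{enumerate}
\item[(i)] $|g^t(\mu^t)|\le1$ and $\sum_\sigma|g^t[\sigma]|\,\mu^t[\sigma]\le2$.
\item[(ii)] Conditionally on the past and on $(\mu^t,x^t)$, the mean of $g^t(\mu)$ is
$\tilde G(\mu,x^t)$.
\item[(iii)] $|G(\mu,x)-\tilde G(\mu,x)|\le n\,\kappa(\mu,x)$.
\item[(iv)] If $\mu\le\rho\mu^t$ coordinatewise, then
$\kappa(\mu,x)\le2\rho\,\kappa(\mu^t,x)$.
\end{enumerate}
\end{lemma}

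\begin{proof}
(i) Both terms of \eqref{eq:estimator} have nonnegative coefficients. Both lie in $[0,1]$
at $\mu=\mu^t$, because $\sum_{z'\in Z_h}c(z')\mu^t[z']=c(h)\mu^t[h]$.

(ii) The first term has mean $\E[u_f(z)]$ computed in $\Gamma^\mu$, by importance
weighting. For the second, let $h$ be a player's node with no deviation on the path to it.
Let $\varphi_h$ be the probability that the drawn strategies agree with $d$ on that path
and disagree at $h$. Under $\mu^t$, the first deviation occurs at $h$ with probability
$c(h)\mu^t[h]\varphi_h$. So the second term has mean
$\sum_h\sum_{z'\in Z_h}\varphi_h\,c(z')\mu[z']\,u_{f}(z')$, where $f$ is the player at
$h$. In $\Gamma^\mu$, the number $\varphi_h\,c(z')\mu[z']$ is the probability that the
first deviation occurs at $h$ and $z^\circ=z'$. The mean is therefore $\E[u_f(z^\circ)]$.

(iii) By (F1), $G-\tilde G$ is the expectation of
$u_f(z_f)-u_f(z)+\sum_{i\in S\setminus\{f\}}[u_i(z_i)-u_i(z^\circ)]$. This is at most $n$
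in absolute value, and by (F2) it vanishes unless there is a collision.

(iv) Let $K(\mu)=\Pr[|S|\ge2]+\Pr[|F|\ge2]$, so that $\kappa\le K\le2\kappa$. Splitting
the first probability according to $z^\circ$ and the second according to $z$ shows that
$K$ is linear in $\mu$ with nonnegative coefficients.
\end{proof}

\paragraph{The regret minimizer.}
Let $X_0'=\{\mu\in X_0:\mu[\sigma]\ge1/(mT)\text{ for all }\sigma\}$. Let
$\psi(\mu)=-\sum_\sigma\ln\mu[\sigma]$, with Bregman divergence $D_\psi$. Each epoch starts
at the minimizer of $\psi$ on $X_0'$. Let $M^t[\sigma]$ be the maximum of
$1/\mu^s[\sigma]$ over the rounds $s\le t$ of the current epoch, with $M=0$ before its
first round. With $\eta=1/(4B)$ and $b^t=B(M^t-M^{t-1})$, the update is
\[
\mu^{t+1}=\arg\min_{\mu\in X_0'}\ \eta\ip{\ell^t-b^t,\mu}+D_\psi(\mu,\mu^t).
\]

\begin{lemma}\label{lem:omd}
For every epoch $E$, with last round $e$, and every $\mu'\in X_0'$,
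\[
\sum_{t\in E}\ip{\ell^t,\mu^t-\mu'}\le\Lambda-B\ip{M^e,\mu'}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:est}(i) gives $\sum_\sigma|\ell^t[\sigma]|\mu^t[\sigma]\le3$. Also,
$b^t[\sigma]\mu^t[\sigma]=B(1-M^{t-1}[\sigma]/M^t[\sigma])\in[0,B]$. After the first round
of the epoch, this is at most $B\ln(M^t[\sigma]/M^{t-1}[\sigma])$. Since
$1\le M^t[\sigma]\le mT$,
\[
\sum_{t\in E}\ip{b^t,\mu^t}\le Bm(1+L)\le2BmL.
\]
Put $\nu_\sigma=\eta(\ell^t-b^t)[\sigma]\,\mu^t[\sigma]$, so that $|\nu_\sigma|\le1/2$.
First-order optimality of $\mu^{t+1}$ gives
\[
\eta\ip{\ell^t-b^t,\mu^t-\mu'}\le D_\psi(\mu',\mu^t)-D_\psi(\mu',\mu^{t+1})
+\sum_\sigma\bigl[\nu_\sigma(1-r_\sigma)-(r_\sigma-1-\ln r_\sigma)\bigr],
\]
where $r_\sigma=\mu^{t+1}[\sigma]/\mu^t[\sigma]$. Maximizing over $r_\sigma>0$ bounds each
bracket by $\nu_\sigma-\ln(1+\nu_\sigma)\le\nu_\sigma^2$. Furthermore,
$\sum_\sigma\nu_\sigma^2\le2\eta^2(9+B\ip{b^t,\mu^t})$. The initial divergence is at most
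$mL$, because the epoch starts at the minimizer of $\psi$ and $0\le\psi\le mL$ on $X_0'$.
Summing over the epoch,
\[
\sum_{t\in E}\ip{\ell^t,\mu^t-\mu'}\le4BmL+\frac{9T}{2B}
+\frac32\sum_{t\in E}\ip{b^t,\mu^t}-B\ip{M^e,\mu'}.
\]
Since $B\ge3\sqrt T$, the first three terms total at most $8BmL=\Lambda$.
\end{proof}

\paragraph{Concentration.}
Let $\mu^\circ\in X_0$ have all entries at least $1/m$, and fix
$\mu'=(1-1/T)\mu^*+\mu^\circ/T\in X_0'$. Then $u_0(\mu',d)\ge u_0^*-1/T$ and
$G(\mu',x^t)\le n/T$. Let $\rho^t=\ip{M^t,\mu'}$. This number is determined before $z^t$ is
drawn, is nondecreasing within an epoch, and satisfies $\mu'\le\rho^t\mu^t$ and
$\rho^t\ge1$.

Let $T'\le T$ be the last round played by \EL. For $t\le T'$ put
\[
\xi^t=\frac{w^t}{\rho^t}\bigl(g^t(\mu')-\tilde G(\mu',x^t)\bigr),\qquad
\chi^t=\tilde G(\mu^t,x^t)-g^t(\mu^t),
\]
and let both be $0$ afterwards. By Lemma~\ref{lem:est}(i) and (ii), these are martingale
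differences whose conditional ranges have lengths at most $4$ and $2$. So with probability
at least $1-\delta$, we have $\sum_t\chi^t\le a$, and every partial sum of the $\xi^t$ has
absolute value at most $a$. Assume this from now on.

\paragraph{Collisions are rare.}
Combine \eqref{eq:key} for $\gamma=0$ with Lemma~\ref{lem:est}(iii) and $P\ge4n+2$. For
$t\le T'$, at $(\mu^t,x^t)$, this gives
\[
\Inc+\tilde G\ge\alpha\Dev+\frac P2\,\kappa.
\]
For $t>T'$ we have $\Inc\ge0$: a player in $F$ who switches to $d_i$ gains at least $1$ in
payment and loses at most $1$ in utility. Hence \eqref{eq:inc} also holds for the sum over
$t\le T'$. By the first claim of Lemma~\ref{lem:epoch},
\begin{equation}\label{eq:collisions}
\alpha\sum_{t\le T'}\Dev(\mu^t,x^t)+\frac P2\sum_{t\le T'}\kappa(\mu^t,x^t)
\le n(P+1)R+9J\Lambda+a\le3nP(R+a).
\end{equation}
The last step uses $9J\Lambda=1.92\,nP(R+a)$ and $P\ge600$. In particular,
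$\sum_{t\le T'}\kappa(\mu^t,x^t)\le6n(R+a)$.

\paragraph{Every epoch is good.}
Consider epoch $k$, with rounds $E$ and last round $e$. By Lemma~\ref{lem:est}(iii) and
(iv),
\[
w^tg^t(\mu')\le\rho^t\xi^t+\frac nT+2n\rho^t\kappa(\mu^t,x^t).
\]
The sum of the $\xi^t$ over any interval is at most $2a$, and $\rho^t$ is positive and
nondecreasing on $E$. Summation by parts therefore gives
$\sum_{t\in E}\rho^t\xi^t\le2a\rho^e$. It follows that
\[
\sum_{t\in E}\ell^t(\mu')+2^{-k}|E|\,u_0^*
\le\rho^e\bigl(2a+12n^2(R+a)\bigr)+n+1\le B\rho^e.
\]
Adding Lemma~\ref{lem:omd} yields \eqref{eq:good}.

By Lemma~\ref{lem:epoch}, the procedure does not halt, so $T'=T$. By
\eqref{eq:collisions}, the average of $\Dev$ is at most
$3nP\eps'/\alpha=\frac32\sqrt{n\eps'}$. This gives the bounds on the payment and on the
directness gap. The optimality gap exceeds that average by at most
$2\Lambda/T\le nP\eps'/2\le\sqrt{n\eps'}/4$, where the last step uses $\alpha\le1$. \qed

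\subsection{Proof of Theorem~\ref{th:unknown}}\label{app:unknown}

Choose $\mu_1,\dots,\mu_r\in X_0$, with $r\le m$, such that every $\mu\in X_0$ is a linear
combination of them with coefficients in $[-1,1]$. Such a \emph{barycentric spanner}
\citep{Awerbuch08} exists: take a basis of the span of $X_0$, chosen from $X_0$, with the
largest determinant in absolute value, and apply Cramer's rule. For a vector
$u\in\mathbb R^Z$, write
\[
G_i^u(\mu,y)=\ip{u,\ \pi(\mu,y,d_{-i})-\pi(\mu,d)}.
\]
This is linear in $u$ and in $\mu$, and affine in $y\in X_i$.

\paragraph{Learning.}
For each pair $(i,k)$, open a new context and play $\mu_k$ for $N$ rounds. Write
$\pi_y=\pi(\mu_k,y,d_{-i})$, and fix $y^\circ\in X_i$ with all entries at least $1/m$. Pay
each $j\ne i$ the amount $2d_j[z]$. Pay player $i$ the amount $2$ if some other player
deviates on $z$, and $\beta^t[z]$ otherwise. Here $\beta^t\in[0,1]^Z$ is updated by
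projected gradient descent, with gradient $\mathbf 1_{z^t}-\pi_{y^\circ}$. All payments are
at most $2\le P$.

The box has diameter $\sqrt{|Z|}$ and the gradients have norm at most $\sqrt2$. So with the
standard step size, gradient descent has regret at most $\sqrt{2|Z|N}$
\citep{Zinkevich03}. Let $V^t=u_i+\beta^t\in[0,2]^Z$. Comparing with the point $1-u_i$ of
the box gives $\sum_tV^t(z^t)\le\sum_t\ip{V^t,\pi_{y^\circ}}+\sqrt{2|Z|N}$. By
Azuma--Hoeffding, with probability at least $1-\delta/(nm)$,
\begin{equation}\label{eq:learn1}
\sum_t\ip{V^t,\pi(\mu_k,x^t)}\le\sum_t\ip{V^t,\pi_{y^\circ}}+\sqrt{2|Z|N}
+\sqrt{2N\ln(nm/\delta)}.
\end{equation}
Assume that this holds for all pairs $(i,k)$.

In the coupling, a player $j\ne i$ who switches to $d_j$ gains at least $1$ if $j\in F$,
and is unaffected otherwise. So its deviation probabilities sum to at most $(n+1)R(N)$ over
the context. Consequently,
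\begin{equation}\label{eq:learn2}
\sum_tv_i^t(x^t)\le\sum_t\ip{V^t,\pi(\mu_k,x^t)}+2(n-1)(n+1)R(N).
\end{equation}
Next, $v_i^t(y,x_{-i}^t)\ge\ip{V^t,\pi_y}$ for every $y\in X_i$. Indeed, couple the plays
of $(y,x_{-i}^t)$ and $(y,d_{-i})$. Either they coincide, or another player deviates in the
first one, and then $i$ receives at least $2$.

Let $\bar\beta_{i,k}$ be the average of the $\beta^t$, and let
$\Psi(y)=\ip{u_i+\bar\beta_{i,k},\pi_y-\pi_{y^\circ}}$. The regret bound of player $i$,
together with \eqref{eq:learn1} and \eqref{eq:learn2}, gives $\Psi(y)\le\omega$ for all
$y$. For any $y\in X_i$ we can write $y^\circ=\frac1my+(1-\frac1m)y'$ with $y'\in X_i$,
because $y^\circ-y/m$ is nonnegative and satisfies the flow constraints. Since $\Psi$ is
affine and $\Psi(y^\circ)=0$, we get $\Psi(y)\ge-(m-1)\omega$. Thus
$|\Psi(y)-\Psi(d_i)|\le m\omega$. In other words, $u=u_i$ satisfies
\begin{equation}\label{eq:consistent}
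\bigl|G_i^{\,u+\bar\beta_{i,k}}(\mu_k,y)\bigr|\le m\omega
\qquad\text{for all $k$ and all $y\in X_i$.}
\end{equation}

\paragraph{Choosing the target.}
The mediator picks any $\tilde u_i\in[0,1]^Z$ that satisfies \eqref{eq:consistent}. By the
spanner property, $|G_i^{u_i-\tilde u_i}(\mu,y)|\le2m^2\omega$ for all $\mu$ and $y$. For
pure $\mu$ and pure $y$, either $\Dev(\mu,y,d_{-i})\ge c_{\min}$, or
$\Dev(\mu,y,d_{-i})=0$ and $G_i^{u_i-\tilde u_i}(\mu,y)=0$. Hence
\[
\bigl|G_i^{u_i}(\mu,y)-G_i^{\tilde u_i}(\mu,y)\bigr|\le\zeta\,\Dev(\mu,y,d_{-i})
\]
for pure strategies, and by averaging for all strategies.

Let $\hat\mu$ maximize $u_0(\mu,d)$ subject to
$G_i^{\tilde u_i}(\mu,y)\le\zeta\Dev(\mu,y,d_{-i})$ for all $i$ and $y$. The strategy
$\mu^*$ is feasible, so $u_0(\hat\mu,d)\ge u_0^*$. In the coupling,
$\Dev(\hat\mu,x_i,d_{-i})=\Pr[i\in S]\le\Dev(\hat\mu,x)$. Therefore
$G(\hat\mu,x)\le2n\zeta\Dev(\hat\mu,x)$ for every $x$.

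\paragraph{Steering.}
Open one last context, play $\hat\mu$, and use \TS. Since $\alpha\ge8n\zeta$, inequality
\eqref{eq:key2} gives $\Inc\ge\frac\alpha4\Dev$. By \eqref{eq:inc}, the sum of $\Dev$ over
this context is at most $4n(n+1)R(T)/\alpha\le2T\sqrt{(n+1)\eps}$. There are at most $nmN$
learning rounds, and each contributes at most $2/T$ to the average payment and to either
gap. The stated bounds follow. \qed

\end{document}
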